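\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\AR}{\mathsf{AR}}
\newcommand{\OG}{\mathsf{OG}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\sht}{\mathrm{ht}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cat}{{}^\frown}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Absolute $\Lip_k$-valued retracts]{Eberlein compacta, scattered compacta\\ and absolute $\Lip_k$-valued retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

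\begin{document}

\begin{abstract}
For every $k\ge1$ we characterize, in terms of finite open covers, the compact spaces that are absolute $\Lip_k$-valued retracts, where $\Lip_k$ is the functor of $k$-Lipschitz functionals. If a compact space has this property for some $k$, then there is a least such $k$, and it is rational. For $k<3$ these spaces are exactly the openly generated compacta, whereas every Eberlein compact space is an absolute $\Lip_3$-valued retract. In particular, the constant $2^{n+2}-1$ obtained by Banakh and Radul for hereditarily paracompact scattered compacta of finite height $n$ can be replaced by $3$, with no restriction on the height. For arbitrary scattered compacta of finite height $n$ we prove that the optimal constant is $2n+1$. For some scattered compacta of height $\w$ and some Corson compacta no constant works.
\end{abstract}

\maketitle

\section{Introduction}

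Let $X$ be a closed subspace of a compact space $Y$. (All compact spaces below are Hausdorff and non-empty.) By the Tietze--Urysohn Theorem, the restriction map $C(Y)\to C(X)$ between the Banach spaces of continuous real functions is onto. Its right inverses, linear or not, are called \emph{extension operators}. For metrizable $X$ there is a linear extension operator of norm one, but in general there may be no bounded linear one. One can then ask for a Lipschitz extension operator, and for its best constant.

Banakh and Radul \cite{BR} treated this question in the language of functors. For $k\ge1$ let $\Lip_kX\subset\IR^{C(X)}$ be the compact space of all $k$-Lipschitz functionals $\mu:C(X)\to\IR$ that preserve constants. Let $\LL_kX$ consist of those $\mu\in\Lip_kX$ for which
$$\min f\le\mu(f)\le\max f\quad\mbox{and}\quad\mu(af+b)=a\mu(f)+b\qquad(f\in C(X),\ a,b\in\IR).$$
Let $F$ be one of these functors. The space $X$ is an \emph{absolute $F$-valued retract}, written $X\in\AR[F]$, if the map sending each point of $X$ to its Dirac measure extends to a continuous map $r:Y\to FX$ on every compact space $Y\supset X$. It is enough to check this for one embedding of $X$ into a Tychonoff cube $\II^\Gamma$, where $\II=[0,1]$. The formula $u(f)(y)=r(y)(f)$ identifies such maps $r:Y\to\Lip_kX$ with the $k$-Lipschitz extension operators $u$ that preserve constants, see \cite[2.3, 2.5]{BR}.

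As in \cite{BR}, the \emph{height} $\sht(X)$ of a scattered compact space is the least ordinal $\alpha$ for which the derived set $X^{(\alpha)}$ is finite, and $\OG$ is the class of openly generated compacta. The following is proved in \cite[4.4, 4.6, 4.7]{BR}; the inclusion $\OG\subset\AR[\Lip_1]$ comes from Valov \cite{V}.

\begin{theorem}[Banakh, Radul]\label{BR}
If $1\le k<2$, then $\AR[\Lip_k]=\OG$. A hereditarily paracompact scattered compact space $X$ of finite height $n$ belongs to $\AR[\LL_k]$ for $k=2^{n+2}-1$, and for $k=2^{n+1}-1$ if $|X^{(n)}|=1$.
\end{theorem}

We determine the exact constants, both with and without hereditary paracompactness. Put
$$\lambda(X)=\inf\{k\ge1:X\in\AR[\Lip_k]\}\in[1,\infty].$$

\begin{theorem}\label{main}
Let $X$ be a compact space.
\begin{enumerate}
\item If $\lambda(X)$ is finite, then it is rational and $X\in\AR[\LL_{\lambda(X)}]$.
\item If $X$ is openly generated, then $\lambda(X)=1$. Otherwise $\lambda(X)\ge3$.
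\item If $X$ is Eberlein, then $\lambda(X)\le3$, with equality exactly when $X$ is not metrizable. This covers the hereditarily paracompact scattered compacta of all heights.
\item If $X$ is scattered of finite height $n$, then $\lambda(X)\le2n+1$. For each $n$ this bound is attained.
\item The value $\lambda=\infty$ is taken by a scattered compact space of height $\w$ and by a Corson compact space.
\end{enumerate}
\end{theorem}

This answers Problems 5.2 and 5.3 of \cite{BR} in the negative, and Problem 5.4 in the affirmative. Statement (1) and the upper bounds in (3) and (4) are deduced from a characterization of $\AR[\Lip_k]$, valid for all $k$, which is proved in Section~\ref{s2}. Statements (2) and (3) are proved in Section~\ref{s3}, and (4) and (5) in Section~\ref{s4}. These results might suggest that $\lambda(X)$ is always odd or infinite. Section~\ref{s5} shows that it can be $4$.

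Some qualitative information was already available in the nonlinear theory of Banach spaces. Aharoni and Lindenstrauss \cite{AL} constructed Lipschitz liftings of $c_0(\Gamma)$. Deville, Godefroy and Zizler \cite{DGZ} used such liftings to show that $C(X)$ is Lipschitz equivalent to some $c_0(\Gamma)$ if $X$ has finite height. Iterating the liftings along the derived sets gives a bound for $\lambda(X)$ that is exponential in the height, so what is new in (4) is the exact value. Kalton \cite{K} proved that the quotient map $\ell_\infty\to\ell_\infty/c_0$ has no uniformly continuous section, which gives $\lambda(\beta\IN\setminus\IN)=\infty$. Other sources of our arguments are named where they are used.

\section{A characterization of absolute $\Lip_k$-valued retracts}\label{s2}

In this section $X$ is a closed subspace of a cube $\II^\Gamma$. A \emph{cover} always means a finite open cover of $X$.

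\begin{definition}
Let $\U_0,\U_1,\U_2$ be covers and let $x,x'\in X$. A \emph{route from $x$} is a sequence $(U_0,i_0),\dots,(U_l,i_l)$ with $i_j\in\{0,1,2\}$ and $U_j\in\U_{i_j}$ such that
$$i_0=0,\quad x\in U_0,\quad\mbox{and}\quad|i_{j+1}-i_j|=1,\quad U_j\cap U_{j+1}\ne\emptyset\ \mbox{ for }j<l.$$
The numbers $i_j$ are its \emph{levels}. Its \emph{type} is $(p,q)$, where $p$ counts the steps between the levels $0$ and $1$, and $q$ counts those between $1$ and $2$. It is a route \emph{to $x'$} if $i_l=2$ and $x'\in U_l$; in this case $p$ and $q$ are odd. The set of types of all routes from $x$ to $x'$ is denoted by $W(x,x')$.
\end{definition}

The next notion is modelled on the Freese--Nation property of Boolean algebras, which corresponds to open generation under Stone duality, see \cite{HS}.

\begin{definition}
A \emph{control} assigns to each cover $\U$ a finite set $S(\U)\subset\Gamma$ and a number $\delta(\U)>0$. Given covers $\U_0,\U_1,\U_2$, we write $S_i=S(\U_i)$ and $\delta_i=\delta(\U_i)$. Points $x,x'\in X$ are called \emph{close} if
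$$|x(\gamma)-x'(\gamma)|\le\max\{\delta_0,\delta_1,\delta_2\}\quad\mbox{for all }\gamma\in S_0\cap S_1\cap S_2.$$
\end{definition}

For a non-empty set $W$ of pairs of positive odd integers let
$$\nu(W)=\max_{0\le s\le1}\ \min_{(p,q)\in W}\big(sp+(1-s)q\big).$$
The extrema exist because $W$ has only finitely many minimal elements in the coordinatewise order. Thus $\nu(W)\le k$ means that for all $a,b>0$ some $(p,q)\in W$ satisfies $ap+bq\le k(a+b)$. Let $\Lambda\subset[1,\infty)$ be the set of all numbers $\nu(W)$.

\begin{lemma}\label{Lambda}
The set $\Lambda$ consists of rational numbers, is well-ordered, and is closed in $\IR$.
\end{lemma}

\begin{proof}
In computing $\nu(W)$ we may assume that $W$ is finite. The intervals $\{s\in\II:sp+(1-s)q>\nu(W)\}$, $(p,q)\in W$, have no common point, so some two of them (possibly equal) have none. Hence $\nu(W)=\nu(\{(p,q),(p',q')\})$ for two elements of $W$, and this number is rational.

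Every sequence in $\Lambda$ has a subsequence along which each of $p,q,p',q'$ is constant or increases to infinity. This subsequence is non-decreasing, so $\Lambda$ is well-ordered. Suppose that the subsequence is bounded. Taking $s=\frac12$, we see that one pair, say $(p,q)$, is constant. Either the other pair is constant too, or $sp'+(1-s)q'\to\infty$ for all $0<s<1$. In the latter case the limit is $\max\{p,q\}\in\Lambda$. So $\Lambda$ is closed.
\end{proof}

We shall use \v S\v cepin's theorem \cite{S} that products of metrizable spaces are $\kappa$-metrizable. It provides numbers $\varkappa(y,A)\ge0$, defined for $y\in\II^\Gamma$ and non-empty regular closed sets $A\subset\II^\Gamma$, such that $\varkappa(\cdot,A)$ is continuous, has zero set $A$, and satisfies $\varkappa(\cdot,A)\ge\varkappa(\cdot,A')$ whenever $A\subset A'$. From these functions we build an operator by integrating monotone separators of level sets. Candido \cite{C} used this device for monotonically normal compacta, extending an insertion theorem of Kalton.

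\begin{theorem}\label{char}
For a compact space $X\subset\II^\Gamma$ and a real number $k\ge1$ the following are equivalent:
\begin{enumerate}
\item $X\in\AR[\LL_k]$;
\item $X\in\AR[\Lip_k]$;
\item for every $\e>0$ there is a $(k+\e)$-Lipschitz extension operator $C(X)\to C(\II^\Gamma)$;
\item there is a control such that $W(x,x')\ne\emptyset$ and $\nu(W(x,x'))\le k$ for any three covers and any points $x,x'$ that are close for these covers.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Ra(2)\Ra(3)$ are clear.
\smallskip

$(3)\Ra(4)$ By Lemma~\ref{Lambda}, there is $\e>0$ with $\Lambda\cap(k,k+4\e]=\emptyset$. Let $u$ be a $(k+\e)$-Lipschitz extension operator and put $M=k+5\e$. For each cover $\U$ fix a partition of unity $(\psi^\U_U)_{U\in\U}$ with $\psi^\U_U=0$ outside $U$. The functions $\sum_Uc(U)\psi^\U_U$ with $c:\U\to[0,M]$ form a compact set $K(\U)\subset C(X)$. Its image under $u$ is compact and hence uniformly equicontinuous. So we can choose $S(\U)$ and $\delta(\U)$ such that
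$$|u(g)(y)-u(g)(y')|\le\e\quad\mbox{if $g\in K(\U)$ and $|y-y'|\le\delta(\U)$ on $S(\U)$.}$$

Let $x,x'$ be close for $\U_0,\U_1,\U_2$. For each $\gamma\in\Gamma$ there is an index $i=i(\gamma)$ such that $\gamma\notin S_i$ or $|x(\gamma)-x'(\gamma)|\le\delta_i$. For $0\le j\le3$ put $y_j(\gamma)=x(\gamma)$ if $j\le i(\gamma)$, and $y_j(\gamma)=x'(\gamma)$ otherwise. Then $y_0=x$, $y_3=x'$, and $|y_i-y_{i+1}|\le\delta_i$ on $S_i$.

Fix $s\in\II$ and give a route of type $(p,q)$ the weight $sp+(1-s)q$. For $U\in\U_i$ let $c_i(U)$ be the minimum of $M$ and the weights of all routes from $x$ that end with $(U,i)$. Put $g_i=\sum_Uc_i(U)\psi^{\U_i}_U$. If $U\in\U_0$ meets $V\in\U_1$, then $|c_0(U)-c_1(V)|\le s$. Therefore $\|g_0-g_1\|\le s$, and likewise $\|g_1-g_2\|\le1-s$. Since $g_0(x)=0$, we obtain
$$g_2(x')=u(g_2)(y_3)-u(g_0)(y_0)\le3\e+(k+\e)s+(k+\e)(1-s)=k+4\e.$$
So $c_2(U)\le k+4\e<M$ for some $U\in\U_2$ containing $x'$, which gives a route from $x$ to $x'$ of weight at most $k+4\e$. As $s$ was arbitrary, $\nu(W(x,x'))\le k+4\e$. By the choice of $\e$, this number is at most $k$.
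\smallskip

$(4)\Ra(1)$ For $y\in\II^\Gamma$ and a cover $\U$ consider the open set
$$O(y,\U)=\{y'\in\II^\Gamma:|y-y'|<\tfrac14\delta(\U)\mbox{ on }S(\U)\}.$$
For $a\ge0$, an \emph{$a$-approximation} of $h\in C(X)$ is a pair $(\U,c)$, where $\U$ is a cover, $c:\U\to\IR$, and $|c(U)-h(z)|\le a$ whenever $z\in U\in\U$. For $t\in\IR$ let $A(h,t)$ be the closure of the union of the sets $O(x,\U)$, taken over all $x\in X$, $a\ge0$ and $a$-approximations $(\U,c)$ of $h$ such that
$$c(U)>t+ka\quad\mbox{for every $U\in\U$ containing $x$.}$$
Put $B(h,t)=A(-h,-t)$. These sets are regular closed and have the following properties:
\begin{itemize}
\item[(a)] if $t'\le t-k\|h-h'\|$, then $A(h,t)\subset A(h',t')$ and $B(h',t')\subset B(h,t)$;
\item[(b)] $A(\alpha h+\beta,\alpha t+\beta)=A(h,t)$ for $\alpha>0$ and $\beta\in\IR$;
\item[(c)] $A(h,t)$ contains $\{x\in X:h(x)>t\}$, and is empty if $t\ge\max h$;
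\item[(d)] $A(h,t)\cap B(h,s)=\emptyset$ if $s<t$.
\end{itemize}
Property (a) holds because an $a$-approximation of $h$ is an $(a+\|h-h'\|)$-approximation of $h'$. Properties (b) and (c) follow directly from the definition and $k\ge1$.

To prove (d), fix an $\e$-approximation $(\U_1,c_1)$ of $h$ with $\e=(t-s)/2k$, and suppose that $y\in A(h,t)\cap B(h,s)$. Then $O(y,\U_1)$ meets two sets $O(x,\U_0)$ and $O(x',\U_2)$, where $(\U_0,c_0)$ is an $a$-approximation of $h$, $(\U_2,c_2)$ is a $b$-approximation of $h$, and
$$c_0(U)>t+ka\ \mbox{ if }x\in U\in\U_0,\qquad c_2(U)<s-kb\ \mbox{ if }x'\in U\in\U_2.$$
On $S_0\cap S_1\cap S_2$ we have $|x-x'|<\frac14(\delta_0+2\delta_1+\delta_2)$, so $x$ and $x'$ are close. By (4), some route from $x$ to $x'$ has a type $(p,q)$ with $(a+\e)p+(b+\e)q\le k(a+b+2\e)$. Along this route the number $c_{i_j}(U_j)$ changes by at most $a+\e$ at each of $p$ steps, and by at most $b+\e$ at each of the other $q$ steps. Hence $(t+ka)-(s-kb)<k(a+b+2\e)$, contrary to the choice of $\e$.

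For $y\in\II^\Gamma$ put $\theta(h,t,y)=1$ if $t<\min h$, put $\theta(h,t,y)=0$ if $t>\max h$, and put
$$\theta(h,t,y)=\frac{\varkappa(y,B(h,t))}{\varkappa(y,A(h,t))+\varkappa(y,B(h,t))}\quad\mbox{if }\min h<t<\max h,$$
provided that the denominator is not zero. By (c) and (d), for fixed $h$ and $y$ this defines $\theta$ for all but at most three values of $t$. We claim that, whenever both sides are defined,
\begin{equation}\label{mono}
\theta(h,t,y)\le\theta(h',t',y)\quad\mbox{if }t'\le t-k\|h-h'\|.
\end{equation}
This is trivial if $t>\max h$ or $t'<\min h'$. Otherwise $\min h<t<\max h$ and $\min h'<t'<\max h'$, and we apply (a). In particular, $\theta$ is non-increasing in $t$. Define
$$u(h)(y)=-N+\int_{-N}^N\theta(h,t,y)\,dt,$$
which does not depend on the choice of $N>\|h\|$.

To see that $u(h)$ is continuous at $y$, take a partition of $[-N,N]$ of small mesh at whose points $\theta(h,\cdot,y)$ is defined. The left and right Riemann sums are then defined and continuous in a neighborhood of $y$. They enclose the integral and differ by at most the mesh. So $u(h)\in C(\II^\Gamma)$.

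For $x\in X$, property (c) shows that $\theta(h,t,x)$, where defined, is $1$ for $t<h(x)$ and $0$ for $t>h(x)$. Thus $u(h)$ extends $h$. Integrating \eqref{mono}, we get $u(h)\le u(h')+k\|h-h'\|$, so $u$ is $k$-Lipschitz. Clearly $\min h\le u(h)\le\max h$. Finally, (b) and the identity $\theta(-h,-t,y)=1-\theta(h,t,y)$ yield $u(\alpha h+\beta)=\alpha u(h)+\beta$ for all real $\alpha,\beta$. Hence $y\mapsto u(\cdot)(y)$ is a continuous map $\II^\Gamma\to\LL_kX$ that sends the points of $X$ to their Dirac measures.
\end{proof}

\begin{corollary}\label{rational}
If $\lambda(X)<\infty$, then $X\in\AR[\LL_{\lambda(X)}]$ and $\lambda(X)\in\Lambda$. Consequently, the classes $\AR[\Lip_k]$, $k\ge1$, form a countable well-ordered chain.
\end{corollary}

\begin{proof}
Condition (3) holds for $k=\lambda(X)$, hence so do (1) and (4). Let $k_0\le k$ be the supremum of the numbers $\nu(W(x,x'))$ occurring in (4). Then $k_0\in\Lambda$ because $\Lambda$ is closed. Since (4) also holds for $k_0$, we have $k_0=\lambda(X)$.
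\end{proof}

For $X\subset\{0,1\}^\Gamma$ we shall verify (4) as follows. We take $\delta(\U)=\frac12$, and take $S(\U)$ so large that any two points of $X$ agreeing on it lie in a common member of $\U$. Close points are then those that agree on $S_0\cap S_1\cap S_2$. An \emph{$i$-move} replaces a point of $X$ by a point of $X$ with the same restriction to $S_i$. A succession of $i$-moves is again an $i$-move. Given $a,b>0$, put
$$t_0=0,\qquad t_1=a,\qquad t_2=a+b.$$
A \emph{trip} goes back and forth between these three points of the line, starting at $t_0$ and finishing at $t_2$, and may make an $i$-move whenever it is at $t_i$. A trip of length $\ell$ that transforms $x$ into $x'$ yields a route from $x$ to $x'$ with $ap+bq=\ell$. So it suffices to find such trips of length at most $kt_2$.

\section{Openly generated compacta and Eberlein compacta}\label{s3}

The first theorem is proved by the method of \cite[4.3]{BR}, with different test functions. We use the theorem of Shirokov and \v S\v cepin quoted in \cite[3.14]{BR}. It says that $X$ is openly generated if, for every compact $Y\supset X$, the open sets $U\subset X$ can be extended to open sets $e(U)\subset Y$ so that $e(U)\cap X=U$ and disjoint sets get disjoint extensions.

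\begin{theorem}\label{three}
$\AR[\Lip_k]=\OG$ for $1\le k<3$.
\end{theorem}

\begin{proof}
By Theorem~\ref{BR}, $\OG\subset\AR[\Lip_k]$. Conversely, let $u:C(X)\to C(Y)$ be a $k$-Lipschitz extension operator and put $\e=(3-k)/2\in(0,1]$. Let $e(U)$ be the set of all $y\in Y$ such that
$$u(1+2\varphi)(y)>3-\e\quad\mbox{and}\quad u(2-2\varphi)(y)<\e$$
for some continuous $\varphi:X\to\II$ vanishing outside $U$. This set is open, and $e(U)\cap X=U$. Suppose that $U\cap V=\emptyset$ and that $\varphi,\psi$ witness $y\in e(U)\cap e(V)$. Then
$$\|(1+2\varphi)-(2-2\psi)\|=\|2(\varphi+\psi)-1\|\le1,$$
while $u(1+2\varphi)(y)-u(2-2\psi)(y)>3-2\e=k$. This is impossible.
\end{proof}

A compact space is \emph{Eberlein} if it is homeomorphic to a weakly compact subset of a Banach space. By the theorem of Amir and Lindenstrauss \cite{AmL}, such a space embeds into a cube $\II^\Gamma$ in such a way that $\{\gamma:x(\gamma)\ge\eta\}$ is finite for each of its points $x$ and each $\eta>0$.

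\begin{theorem}\label{Eb}
Every Eberlein compact space $X$ is an absolute $\LL_3$-valued retract.
\end{theorem}

\begin{proof}
Embed $X$ into $\II^\Gamma$ as above. For $z\in X$, a finite set $A\subset\Gamma$ and $\eta>0$ let
$$N(z,A,\eta)=\{x\in X:|z-x|<\eta\mbox{ on $A$, and }z<x+\eta\mbox{ on }\Gamma\}.$$
This is an open neighborhood of $z$, since the second condition restricts only the finitely many coordinates where $z\ge\eta$. Fix a finite set $Z(A,\eta)\subset X$ such that the sets $N(z,A,\eta)$, $z\in Z(A,\eta)$, cover $X$.
\smallskip

\emph{The control.} Given a cover $\U$, choose a finite $A\subset\Gamma$ and $\delta>0$ such that any two points of $X$ differing by at most $8\delta$ on $A$ lie in a common member of $\U$. For finite $C\subset\Gamma$ put
$$\Phi(C)=\{\gamma\in\Gamma:z(\gamma)\ge\delta\mbox{ for some $B\subset C$ and some }z\in Z(A\cup B,\delta)\}.$$
This set is finite and increases with $C$. Let $\W$ be the family of all $w\subset\Gamma$ such that $\max\{x,x'\}\ge\delta$ on $w$ for some $x,x'\in X$. Its members are finite. It is compact in $\{0,1\}^\Gamma$, being a projection of a closed subset of $\{0,1\}^\Gamma\times X^2$.

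For $w\in\W$ the sets $C_0=\emptyset$, $C_{j+1}=w\cap\Phi(C_j)$ increase. So they stabilize at a set $c(w)$ with
$$c(w)=w\cap\Phi(c(w)).$$
Any $w'\in\W$ that has the same trace as $w$ on the finite set $\Phi(c(w))$ produces the same sets $C_j$. Thus $c$ is locally constant, and by compactness the set $S(\U)=\bigcup_{w\in\W}c(w)$ is finite. Put $\delta(\U)=\delta$.
\smallskip

\emph{The route.} Let $x,x'$ be close for $\U_0,\U_1,\U_2$, and let $A_i,\delta_i,\Phi_i,\W_i,c_i$ be the objects attached to $\U_i$. Choose $m$ for which $\eta=\delta_m$ is the largest of $\delta_0,\delta_1,\delta_2$. The set $w=\{\gamma:\max\{x(\gamma),x'(\gamma)\}\ge\eta\}$ belongs to each $\W_i$. Let
$$C=c_0(w)\cap c_1(w)\cap c_2(w)\subset S_0\cap S_1\cap S_2.$$
Starting with $z_{-1}=x$, choose for $i=0,1,2$ a point $z_i\in Z(A_i\cup C,\delta_i)$ such that $z_{i-1}\in N(z_i,A_i\cup C,\delta_i)$. Put $z=z_2$. Then $|z-x|<3\eta$ on $C$.

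Suppose that $z(\gamma)\ge4\eta$. Then $z_1(\gamma)>3\eta$, $z_0(\gamma)>2\eta$ and $x(\gamma)>\eta$. So for each $i$ we have
$$\gamma\in w\cap\Phi_i(C)\subset w\cap\Phi_i(c_i(w))=c_i(w).$$
This shows that $z<4\eta$ outside $C$.

Now proceed in the opposite order from $z'_3=x'$. For $i=2,1,0$ choose $z'_i\in Z(A_i\cup C,\delta_i)$ with $z'_{i+1}\in N(z'_i,A_i\cup C,\delta_i)$, and put $z'=z'_0$. As before, $|z'-x'|<3\eta$ on $C$ and $z'<4\eta$ outside $C$. Since $|x-x'|\le\eta$ on $C$, we conclude that $|z-z'|<7\delta_m$ on all of $\Gamma$.

Let $(v,v')$ be $(z,z)$, $(z,z')$ or $(z',z')$ according as $m$ is $0$, $1$ or $2$. Assign the levels $0,1,2,1,0,1,2$ to the seven pairs of neighbors in the sequence
$$x,\ z_0,\ z_1,\ v,\ v',\ z'_1,\ z'_2,\ x'.$$
The points of a pair of level $i$ differ by less than $8\delta_i$ on $A_i$, so they lie in a common member of $\U_i$. We obtain a route of type $(3,3)$ from $x$ to $x'$, and Theorem~\ref{char} applies.
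\end{proof}

\begin{corollary}\label{Ebcor}
If $X$ is an Eberlein compact space, in particular if $X$ is a hereditarily paracompact scattered compact space, then $\lambda(X)=1$ if $X$ is metrizable and $\lambda(X)=3$ otherwise.
\end{corollary}

\begin{proof}
Hereditarily paracompact scattered compacta are Eberlein by \cite[Theorem 3]{BL}. Metrizable compacta are openly generated. Conversely, an openly generated compact space has countable cellularity (see \cite[\S4]{BR}), and an Eberlein compact space of countable cellularity is metrizable \cite{R}. It remains to apply Theorems~\ref{three} and~\ref{Eb}.
\end{proof}

\section{Scattered compacta and Corson compacta}\label{s4}

The finite sets in the next proof are close to the admissible families of Correa and Tausk \cite{CT}. They used a similar passage to points of higher rank to extend compatible measures on two finite algebras, with a constant linear in the height.

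\begin{theorem}\label{upper}
Every scattered compact space $X$ of finite height $n$ is an absolute $\LL_{2n+1}$-valued retract.
\end{theorem}

\begin{proof}
The \emph{rank} of a point of $X^{(r)}\setminus X^{(r+1)}$ is the number $r\le n$. For $b\in X$ choose a clopen neighborhood $U_b$ in which all other points have smaller rank than $b$. For distinct $b,b'$ we have $b\notin U_{b'}$ or $b'\notin U_b$. So the characteristic functions of the sets $U_b$ embed $X$ into $\{0,1\}^X$.

For finite $B\subset X$, the \emph{$B$-cell} of a point is the clopen set of all points having the same coordinates in $B$. It contains at most one point of $B$. Its points of maximal rank, which are finitely many, will be called its \emph{peaks}. Call a finite set $S$ \emph{saturated} if it contains the peaks of all $B$-cells for all $B\subset S$.

We claim that every finite set lies in a saturated one. Let $z\notin B$ be a peak of a $B$-cell, let $r$ be its rank, and let $B'$ consist of the points of $B$ of rank $>r$. The sets $U_b$ with $b\in B\setminus B'$ contain neither $z$ nor any point of rank $>r$. Hence $z$ is also a peak of its $B'$-cell. So a finite set becomes saturated after the following steps: for $r=n,n-1,\dots,0$, add all peaks of rank $r$ of all $B'$-cells, where $B'$ runs over the sets of points of rank $>r$ that are already present.

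Choose a control as at the end of Section~\ref{s2}, with all sets $S(\U)$ saturated. Let $x,x'$ agree on $R=S_0\cap S_1\cap S_2$. A point outside $R$ lies outside some $S_i$, so it is not a peak of its $S_i$-cell. Thus an $i$-move takes it to a point of higher rank in the same $R$-cell. Therefore at most $n$ moves take $x$ to a point of $R$, and at most $n$ moves take $x'$ to a point of $R$. These two points coincide, since they lie in the same $R$-cell. Moves are reversible, so at most $2n$ moves transform $x$ into $x'$. The corresponding trip has at most $2n+1$ legs, each of length at most $t_2$.
\end{proof}

To prove that $2n+1$ is optimal we combine Kalton's interlacing argument \cite{K} with the function that counts the steps in Todorcevic's walks \cite{T87}. We walk in a tree, along ladders chosen by a Bernstein-type diagonalization.

Let $T=\{0,1\}^{<\w_1}$, ordered by extension. Then $|T|=\cc$. A \emph{stem} is a finite non-empty strictly increasing sequence of nodes. A \emph{ladder} at a limit node $\delta$ is a strictly increasing $\w$-sequence of nodes with union $\delta$.

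\begin{lemma}\label{ladders}
One can choose ladders $L_\delta$ at all limit nodes $\delta\in T$ so that the following holds. For every $\gamma\in T$ and every coloring of the nodes above $\gamma$ with countably many colors, there are a color $m$ and a stem $s$ lying strictly above $\gamma$ such that every stem extending $s$ is an initial segment of $L_\delta$ for some limit node $\delta$ of color $m$.
\end{lemma}

\begin{proof}
A \emph{scheme} is a family of stems $s_\tau$, $\tau\in\{0,1\}^{<\w}$, in which $s_{\tau0}$ and $s_{\tau1}$ extend $s_\tau$ and have incomparable last terms. The branches of a scheme give ladders at $\cc$ distinct limit nodes. There are $\cc$ schemes. By recursion of length $\cc$, choose in each scheme a branch whose limit node $\delta$ has not been used before, and let this branch be $L_\delta$. Choose the remaining ladders arbitrarily.

Suppose that the assertion fails for some $\gamma$ and some coloring with colors in $\w$. Then we can construct, level by level, a scheme above $\gamma$ such that $s_\tau$ is not an initial segment of $L_\delta$ for any $\delta$ of color $|\tau|$. The node chosen for this scheme can have no color, which is a contradiction.
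\end{proof}

Fix such ladders. For a successor node $\delta$ let $L_\delta$ consist of its predecessor. Put $\rho(\xi,\xi)=0$, put $\rho(\xi,\delta)=\infty$ if $\xi\not\le\delta$, and for $\xi<\delta$ put
$$\rho(\xi,\delta)=1+\rho(\xi,\delta'),\quad\mbox{where $\delta'$ is the first term of $L_\delta$ with $\xi\le\delta'$.}$$
If $\eta\le\delta$ and $\eta$ is a limit node, then
\begin{equation}\label{walk}
\rho(\xi,\delta)=\rho(\xi,\eta)+\rho(\eta,\delta)\quad\mbox{for all sufficiently long }\xi<\eta.
\end{equation}
Indeed, the walk from $\delta$ to $\eta$ passes through finitely many nodes above $\eta$, and each of their ladders has only finitely many terms below $\eta$.

For $\xi\in T$ and $t\in\w$ define $x_{\xi,t}:T\to\w$ by $x_{\xi,t}(\delta)=\max\{0,t-\rho(\xi,\delta)\}$. If $t\ge1$, this function determines $\xi$ and $t$. Let
$$X_n=\{x_{\xi,t}:\xi\in T,\ 0\le t\le n\}\subset[0,n]^T.$$

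\begin{theorem}\label{lower}
For every $n\in\w$ the space $X_n$ is compact and scattered, $\sht(X_n)=n$, and $\lambda(X_n)=2n+1$.
\end{theorem}

\begin{proof}
Since $X_0=\{0\}$, we assume that $n\ge1$.
\smallskip

\emph{The topology.} Fix $t\ge1$ and let $z$ be the limit of $x_{\xi,t}$ along a free ultrafilter on $T$. Suppose that $z\ne0$. Then almost all $\xi$ lie below one node. Let $\eta$ be the least initial segment of this node such that $\xi\le\eta$ for almost all $\xi$. It is a limit node, and for each $\gamma<\eta$ almost all $\xi$ satisfy $\gamma<\xi<\eta$. If $\eta\not\le\delta$, then $\xi\not\le\delta$ for almost all $\xi$. Together with \eqref{walk}, this gives
$$z=x_{\eta,t-m},\quad\mbox{where }m=\lim\rho(\xi,\eta)\ge1.$$
So each $X_j$ is compact, and its non-isolated points lie in $X_{j-1}$. Thus $X_n$ is scattered of height at most $n$. By Theorem~\ref{upper}, it remains to prove that $\lambda(X_n)\ge2n+1$.

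For nodes $\gamma<\delta$ let $\varphi_{\gamma,\delta}(x_{\xi,t})$ be $x_{\xi,t}(\delta)$ if $\gamma<\xi\le\delta$, and $0$ otherwise. This function is continuous at $0$ because $0\le\varphi_{\gamma,\delta}(x)\le x(\delta)$. It is continuous elsewhere because, in the notation above, $\gamma<\eta\le\delta$ holds if and only if $\gamma<\xi\le\delta$ for almost all $\xi$. For $h\in\IZ$ put
$$\langle h\rangle_{\gamma,\delta}=\max\big\{-\varphi_{\gamma,\delta},\min\{h,\varphi_{\gamma,\delta}\}\big\}\in C(X_n).$$

\emph{The test functions.} Fix $H:\IZ\to\{-n,\dots,n\}$ such that $|H(i+1)-H(i)|\le1$ for all $i$ and
$$H(1)=H(6n)=0,\qquad H(2n)=n,\qquad H(4n+1)=-n.$$
For a stem $\sigma=(\sigma_0,\dots,\sigma_{4n})$ put
$$d_\sigma=\sum_{j=1}^{3n-1}\langle H(2j)\rangle_{\sigma_{n+j-1},\sigma_{n+j}},\qquad e_\sigma=\sum_{j=1}^{3n-1}\langle H(2j+1)\rangle_{\sigma_{j-1},\sigma_j},$$
$$f_\sigma=2\Big\lfloor\frac{d_\sigma+n}2\Big\rfloor,\qquad g_\sigma=2\Big\lceil\frac{e_\sigma+n}2\Big\rceil-1.$$
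These functions are continuous and integer-valued. At the point $x_{\sigma_{2n},n}$ we have $d_\sigma=n$ and $e_\sigma=-n$, hence $f_\sigma=2n$ and $g_\sigma=-1$.

Let $u:C(X_n)\to C([0,n]^T)$ be a $k$-Lipschitz extension operator and let $\e>0$. Since $|T|=\cc$, the cube $[0,n]^T$ has a countable dense subset $D$. For each $\sigma$ as above choose a color $y(\sigma)\in D$ with
\begin{equation}\label{color}
u(f_\sigma)(y(\sigma))>2n-\e\quad\mbox{and}\quad u(g_\sigma)(y(\sigma))<-1+\e.
\end{equation}
We shall find stems $\alpha,\beta$ of length $4n+1$ with $y(\alpha)=y(\beta)$ and $\|f_\alpha-g_\beta\|=1$. Then \eqref{color} gives $k>2n+1-2\e$, as required.
\smallskip

\emph{Interlacing.} By downward induction on the length, we assign a color $y(\sigma)$ and a stem $s(\sigma)$ to each shorter stem $\sigma$ and to $\sigma=\emptyset$. They are given by Lemma~\ref{ladders} for the coloring $\delta\mapsto y(\sigma\cat\delta)$ of the nodes above the last term of $\sigma$ (above the root, if $\sigma=\emptyset$). In particular, each such $\sigma$ can be extended by one node $\delta$ without changing its color, and $L_\delta$ can be required to begin with any given stem extending $s(\sigma)$.

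Choose a stem $(\alpha_0,\dots,\alpha_n)$ of color $y(\emptyset)$ that lies strictly above $s(\emptyset)$. Put $\pi_0=\alpha_n$, $\sigma^1=\emptyset$ and $\sigma^2=(\alpha_0,\dots,\alpha_n)$. We write $s_i=s(\sigma^i)$. For $i=1,\dots,6n-1$ in turn, choose a limit node $\pi_i$ such that $\sigma^{i+2}=\sigma^i\cat\pi_i$ has color $y(\emptyset)$ and
\begin{equation}\label{begin}
L_{\pi_i}\ \mbox{ begins with }\ s_i\cat\pi_{i-1}\cat s_{i+1}.
\end{equation}
This is possible because the sequence in \eqref{begin} is a stem. Indeed, $s_i$ lies below $\pi_{i-1}$ by the previous choice, and $s_{i+1}$ lies above $\pi_{i-1}$, the last term of $\sigma^{i+1}$. Finally, extend $\sigma^{6n}$ and $\sigma^{6n+1}$ to stems $\alpha$ and $\beta$ of length $4n+1$ and of color $y(\emptyset)$. Then $\alpha_{n+j}=\pi_{2j}$ and $\beta_j=\pi_{2j+1}$ for $0\le j<3n$.

Put $\psi_i=\langle H(i)\rangle_{\pi_{i-2},\pi_i}$ for $2\le i<6n$, and $\psi_1=\psi_{6n}=0$. Then $d_\alpha$ is the sum of the $\psi_i$ with even $i$, and $e_\beta$ is the sum of those with odd $i$. Both vanish at $x=x_{\xi,t}$ unless $\pi_{i-1}<\xi\le\pi_i$ for some $1\le i<6n$. In that case their values are $\psi_i(x)$ and $\psi_{i+1}(x)$, in some order.

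These two values differ by at most $1$. For $i=1$ and $i=6n-1$ this follows from $|H(2)|\le1$ and $|H(6n-1)|\le1$. For the other $i$ it suffices to check that $|\rho(\xi,\pi_i)-\rho(\xi,\pi_{i+1})|\le1$. If $\xi\le\max s_{i+1}$, then by \eqref{begin} the walks from $\pi_i$ and from $\pi_{i+1}$ to $\xi$ make their first step to the same term of $s_{i+1}$, so they have equal length. Otherwise the walk from $\pi_{i+1}$ makes its first step to $\pi_i$.

So $\|d_\alpha-e_\beta\|\le1$. The functions $f_\alpha-(d_\alpha+n)$ and $g_\beta-(e_\beta+n)$ take values in $\{-1,0\}$, whence $|f_\alpha-g_\beta|\le2$. Since $f_\alpha$ takes even values and $g_\beta$ takes odd values, $\|f_\alpha-g_\beta\|=1$.
\end{proof}

\begin{corollary}
The one-point compactification $X$ of the topological sum of the spaces $X_n$, $n\in\w$, is scattered of height $\w$, and $\lambda(X)=\infty$.
\end{corollary}

\begin{proof}
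The statement on the height is clear. Extension by zero is an isometric extension operator $C(X_n)\to C(X)$. So $\lambda(X)\ge\lambda(X_n)$ for all $n$, by Theorem~\ref{char}.
\end{proof}

A compact space is \emph{Corson} if it embeds into a cube so that each of its points has countable support. Every Eberlein compact space is Corson. A simpler form of the last argument shows that Theorem~\ref{Eb} does not extend to this larger class.

\begin{theorem}
There is a Corson compact space $X$ with $\lambda(X)=\infty$.
\end{theorem}

\begin{proof}
Let $P$ be the tree of all countable closed subsets of $\w_1$ contained in a fixed stationary and co-stationary set, ordered by end-extension. It has at most $\cc$ nodes, no maximal nodes and no uncountable chains. Moreover, above any node, any countably many cofinal upward closed sets have a common element; see \cite[\S9]{T84}. Following Todorcevic, let $X\subset\{0,1\}^P$ be the Corson compact space of all downward closed chains of $P$.

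For any countable coloring of the nodes above $\gamma\in P$ there are a color and a node $s>\gamma$ such that every node $\ge s$ has a node of this color strictly above it. Otherwise, for each color, the nodes with no node of that color above them would form a cofinal upward closed set above $\gamma$. A common element of these sets would be a maximal node.

Fix $n\ge1$ and repeat the proof of Theorem~\ref{lower} in the separable cube $\II^P$, with
$$\langle h\rangle_{\gamma,\delta}(x)=h\cdot(x(\gamma)-x(\delta)).$$
Now $d_\sigma=n$ and $e_\sigma=-n$ at the chain of all nodes $\le\sigma_{2n-1}$. The preceding paragraph replaces Lemma~\ref{ladders}, each $s_i$ is a single node, and \eqref{begin} is replaced by $s_i<\pi_{i-1}<s_{i+1}<\pi_i$. At a chain containing $\pi_{i-1}$ but not $\pi_i$, the functions $d_\alpha$ and $e_\beta$ take the values $H(i)$ and $H(i+1)$ in some order. At all other chains both vanish. So again $\|f_\alpha-g_\beta\|=1$, and $\lambda(X)\ge2n+1$ for every $n$.
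\end{proof}

\section{A compact space with an even constant}\label{s5}

\begin{theorem}\label{four}
There is a zero-dimensional compact space $X$ with $\lambda(X)=4$.
\end{theorem}

\begin{proof}
For $M\subset\w_2$ let $\Gamma(M)=(M\sqcup[M]^{<\w})\times\{+,-\}$, and put $\Gamma=\Gamma(\w_2)$. We regard points of $\{0,1\}^\Gamma$ as subsets of $\Gamma$. Let $Q^\pm$ be the cube of all subsets of $\w_2\times\{\pm\}$. For finite $R\subset\w_2$ let $x_R^\pm$ consist of $(\w_2\setminus R)\times\{\pm\}$ and the \emph{private} coordinate $(R,\pm)$. The two cubes and all the points $x_R^\pm$ form a closed set $X\subset\{0,1\}^\Gamma$.
\smallskip

\emph{The upper bound.} Choose a control as at the end of Section~\ref{s2}. Enlarge each $S(\U)$ so that its trace on $\w\times\{+,-\}$ is $\{0,\dots,m-1\}\times\{+,-\}$, where $m=m(\U)$ exceeds $|R|$ for every private coordinate $(R,\pm)\in S(\U)$. Let $x\ne x'$ agree on $D=S_0\cap S_1\cap S_2$. Their private coordinates, if any, lie outside $D$. Deleting them gives points $\bar x,\bar x'\in Q^+\cup Q^-$.

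Each coordinate outside $D$ lies outside some $S_i$. So one passage between $t_0$ and $t_2$ suffices to turn $x$ into $\bar x$, or $\bar x'$ into $x'$, or to go between two points of the same cube that agree on $D$. If $\bar x$ and $\bar x'$ lie in the same cube, this gives a trip of length $3t_2$.

Otherwise $x$ and $x'$ are disjoint, so both miss $D$. Choose $i$ with $m(\U_i)$ least. If $x$ or $x'$ equals $x_R^\pm$, then $|R|\ge m(\U_i)$, so $(R,\pm)\notin S_i$. We can therefore go from $x$ to $\bar x$ at $t_i$, then to $\emptyset$ in one passage, then to $\bar x'$ in another passage, and finally to $x'$ at $t_i$. Both of the trips
$$t_0,t_i,t_0,t_2,t_0,t_i,t_2\qquad\mbox{and}\qquad t_0,t_i,t_2,t_0,t_2,t_i,t_2$$
do this. Their lengths are $3t_2+2t_i$ and $5t_2-2t_i$, and one of them is at most $4t_2$.
\smallskip

\emph{The lower bound.} Write $p_\alpha^\pm$ and $p_R^\pm$ for the coordinate functions on $X$, and put
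$$f_{\alpha,R}=p_\alpha^+-p_\alpha^-+p_R^+,\qquad g_{\alpha,R}=p_\alpha^+-p_\alpha^--p_R^-.$$
Let $u:C(X)\to C(\II^\Gamma)$ be a $k$-Lipschitz extension operator. A continuous function on a cube depends on countably many coordinates. So for each $\alpha<\w_2$ there is a countable set $M_\alpha\supset\w\cup\{\alpha\}$ such that $u(f_{\alpha,R})$ and $u(g_{\alpha,R})$ depend only on $\Gamma(M_\alpha)$ for all finite $R\subset M_\alpha$. Choose $\beta\in\w_2\setminus\bigcup_{\alpha<\w_1}M_\alpha$ and then $\alpha\in\w_1\setminus M_\beta$. The infinite set $M=M_\alpha\cap M_\beta$ contains neither $\alpha$ nor $\beta$. Put
$$h=p_\alpha^++p_\beta^+-p_\alpha^-p_\beta^--\tfrac12.$$

Given $\e>0$, choose a finite $S\subset\Gamma$ such that $u(h)$ differs by at most $\e$ at any two points agreeing on $S$. Choose a finite $R\subset M$ so large that both $x_R^+$ and $x_R^-$ miss the set $S\cap\Gamma(M)=\Gamma(M_\alpha)\cap S\cap\Gamma(M_\beta)$. Then there are $y,y'\in\II^\Gamma$ such that
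$$y=x_R^+\mbox{ on }\Gamma(M_\alpha),\qquad y=y'\mbox{ on }S,\qquad y'=x_R^-\mbox{ on }\Gamma(M_\beta).$$
Since $\alpha,\beta\notin R$, the functions $f_{\alpha,R}-h$ and $g_{\beta,R}-h$ take only the values $\pm\frac12$ on $X$. Hence
$$4=f_{\alpha,R}(x_R^+)-g_{\beta,R}(x_R^-)=u(f_{\alpha,R})(y)-u(g_{\beta,R})(y')\le\tfrac k2+\e+\tfrac k2.$$
So $k\ge4$.
\end{proof}

\section{Some Open Problems}

We have not determined the full range of $\lambda$. Its finite values belong to $\Lambda\setminus(1,3)$ and include $4$ and all positive odd integers. The set $\Lambda$ also contains fractions larger than $3$, such as $\nu(\{(1,5),(7,1)\})=\frac{17}5$.

\begin{problem}
Is $\lambda(X)$ an integer whenever it is finite?
\end{problem}

The spaces $X_n$, $n\ge1$, of Theorem~\ref{lower} have cardinality $\cc$.

\begin{problem}
Is there, in ZFC, for every $n\ge2$ a scattered compact space $X$ of height $n$ and cardinality $\aleph_1$ with $\lambda(X)=2n+1$?
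\end{problem}

Our results do not settle the first question of \cite[Problem 5.6]{BR}, whether $\lambda(\beta\IN)\le3$, or even its weaker form.

\begin{problem}
Is $\lambda(\beta\IN)$ finite?
\end{problem}

\end{document}
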